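\documentclass[10pt]{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\TL}{{\mathcal{TL}}}
\newcommand{\PA}{{\mathcal{P}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}

\title{A short proof of the skein theory for the $E_8$ planar algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bigelow's presentation and basis
for the $E_8$ subfactor planar algebra.
All of the reduction of diagrams is done by applying
one lemma about rotation to six explicit diagrams.
\end{abstract}

\maketitle

%=============================================================
\section{Introduction}

Planar algebras were introduced by Jones \cite{jonesplanar},
and are close relatives of Kuperberg's spiders \cite{kuperberg}.
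Those coming from subfactors of index below $4$
have principal graph $A_N$, $D_{2N}$, $E_6$ or $E_8$;
see \cite{ghj}, \cite{ocneanu}, \cite{izumi} and \cite{ko}.

One would like to describe each of them by generators and relations,
and also, as Jones asks in \cite[Appendix~B]{jonesannular},
by a basis of diagrams with a procedure for reducing to it.
Morrison, Peters and Snyder \cite{mps} treated $D_{2N}$.
Bigelow \cite{bigelow} found a presentation and a basis for $E_8$.
His evaluation of closed diagrams grew into
the jellyfish algorithm of \cite{bmps}.
Later work includes Okazaki's elementary development
of the $E_6$ skein theory \cite{okazaki},
and the presentations of Kodiyalam and Tupurani \cite{kt},
which exist for any finite depth but have many more relations.

Our purpose is to reprove both of Bigelow's theorems more simply.
To obtain the presentation,
he analyses two classes of planar graphs:
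triangulated polygons for closed diagrams,
and rows of vertices for diagrams with ten endpoints.
To obtain the basis,
he goes on to classify diagrams with $0$, $10$, $18$ and $28$ endpoints,
and runs a further reduction
\cite[Lemmas 4.2, 4.3, 5.3, 5.4 and 5.6]{bigelow}.
We replace all of this by six uses of the following principle.
\begin{quote}
A diagram with $2k$ endpoints is a linear combination of diagrams
in which two of its adjacent ends have been joined,
unless $30$ divides $k(k+1)$.
\end{quote}
The six diagrams are listed in the proof of Lemma~\ref{lem:span}.
The outcome is a spanning set for every number of endpoints at once,
with no argument about planar graphs,
and both theorems follow quickly.

Much of the surrounding argument is due to Bigelow.
We use his braiding relation,
his use of finite depth,
and his reduction of Temperley-Lieb diagrams.
The principle above extends his Lemma~4.4,
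which concerns elements killed by all cups
and having fewer than $29$ endpoints.
(The same constraint on twists appears in \cite{ko}.)
Its first three uses recover his Lemma~5.2.
What is new is to apply it modulo a submodule and in any degree,
and to see that three more uses finish the job.
No result of \cite{bigelow} is assumed.
As in that paper,
we take from the literature the existence of the subfactor planar algebra
and the meaning of its principal graph.

Section~\ref{sec:planar} fixes notation.
Section~\ref{sec:Eeight} introduces the presented planar algebra $\PA$
and the subfactor planar algebra $\PA'$,
and constructs a map between them.
Section~\ref{sec:isomorphism} shows that this map is an isomorphism,
Section~\ref{sec:basis} gives the basis,
and Section~\ref{sec:ade} adapts the proof to $E_6$.

%=============================================================
\section{Planar algebras}
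\label{sec:planar}

Our planar algebras are unshaded and defined over $\mathbb{C}$.
The space $\PA_n$ consists of the elements with $n$ endpoints,
and we call $n$ their {\em degree}.
We refer to \cite{jonesplanar} and \cite{mps} for the definitions.

\subsection{Composition}

We write $\PA^m_n$ for $\PA_{m+n}$ drawn in a rectangle
with $m$ endpoints above, $n$ below, and the basepoint at the top left.
The product $XY$ has $X$ above $Y$,
and $X \otimes Y$ has $X$ to the left of $Y$.
By default $\PA_n$ means $\PA^0_n$,
with endpoints numbered from the left.

For $X \in \PA_n$,
let $\hat{X} \in \PA_{n+2}$ be $X$ together with a new strand
that goes around the top of $X$ from the first endpoint to the last.
The {\em rotation} $\rho(X) \in \PA_n$ is obtained
by carrying the last end of $X$ around the top to the first position.
By isotopy, $\rho^n$ is the identity on $\PA_n$.

\subsection{Quantum integers}

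Until Section~\ref{sec:ade} we fix $q = e^{i\pi/30}$,
and put
$$[n] = \frac{q^n - q^{-n}}{q - q^{-1}}, \qquad a = iq^{1/2}.$$
Thus $a^2 = -q$, $[2] = -a^2 - a^{-2}$ and $[3] = [2]^2 - 1$.

\subsection{Temperley-Lieb planar algebra}

Let $\TL$ be the planar algebra of crossingless diagrams
in which a closed loop has the value $[2]$.
The diagram $\id_n$ has $n$ vertical strands.
The {\em cup} $\cup_j \in \TL^n_{n-2}$
joins the top endpoints $j$ and $j+1$ and is otherwise vertical.
The {\em cap} $\cap_j \in \TL^{n-2}_n$ is its reflection.
A diagram {\em has a cup} if some strand has both ends at the top,
in which case it is of the form $\cup_j Y$.
Having a cap is defined likewise.
In these terms,
$$\hat{X} \cup_{n+1} = \rho(X), \qquad \hat{X} \cup_1 = \rho^{-1}(X).$$

For $n \le 29$ there is a {\em Jones-Wenzl idempotent} $P_n \in \TL^n_n$.
It satisfies $P_n \cup_j = 0$ and $\cap_j P_n = 0$,
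and $\id_n - P_n$ is a linear combination of diagrams
each having both a cup and a cap.
So for $n \le 29$,
the space $\PA_n P_n$ consists of the $X \in \PA_n$
that are {\em killed by cups},
meaning that $X \cup_j = 0$ for all $j$.
Wenzl's recursion \cite{wenzl} gives an isomorphism of idempotents
\begin{equation}
\label{eq:wenzl}
P_m \otimes \id_1 \cong P_{m-1} \oplus P_{m+1}
\qquad (1 \le m \le 28).
\end{equation}

Crossings are defined by the Kauffman bracket.
Where a horizontal strand passes over a vertical one,
the smoothing that joins the top to the left has coefficient $a$,
and the smoothing that joins the top to the right has coefficient $a^{-1}$.
The second Reidemeister move then holds.

Let $T_n \in \TL^n_{n+2}$ consist of $n$ vertical strands
and one more strand,
which passes over all of them
from the first bottom endpoint to the last.
Write $\equiv$ for equality in $\TL$ modulo diagrams that have a cup.
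This is preserved by multiplication on the right.

\begin{lem}
\label{lem:T}
For $n \ge 1$ we have
$T_n \cup_1 \equiv -a^{-n-2} \id_n$
and
$T_n \cup_{n+1} \equiv -a^{n+2} \id_n$.
For $1 < j \le n$ we have $T_n \cup_j \equiv 0$.
\end{lem}

\begin{proof}
In a smoothing of $T_n$,
each strand from the top turns left or right.
A right turn followed by a left turn makes a cup.
The remaining smoothings have $l-1$ left turns and then $n-l+1$ right turns,
so
$$T_n \equiv \sum_{l=1}^{n+1} a^{2l-n-2} \, \cap_l.$$
The product $\cap_l \cup_j$ is $[2] \id_n$ if $l = j$,
is $\id_n$ if $l = j \pm 1$,
and has a cup otherwise.
Now use $a^{-2} + [2] + a^2 = 0$.
\end{proof}

%=============================================================
\section{The $E_8$ planar algebra}
\label{sec:Eeight}

Here we introduce the two planar algebras to be compared,
and collect the basic facts about each.

\subsection{The presentation}

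Put $\omega = e^{6i\pi/5} = -q^6 = -a^{12}$.
Following \cite{bigelow},
let $\PA$ be the planar algebra with one generator $S \in \PA_{10}$
and these relations:
\begin{itemize}
\item a closed loop has the value $[2]$,
\item $\rho(S) = \omega S$,
\item $S \cup_5 = 0$,
\item $S^2 = S + [2]^2[3] P_5$, where $S$ is drawn in $\PA^5_5$,
\item $\hat{S} P_{12} = 0$.
\end{itemize}
The third relation says that the partial trace of $S \in \PA^5_5$ vanishes.
Together with the second, it shows that $S$ is killed by cups.
The fourth is the {\em quadratic relation}.

\begin{lem}
\label{lem:braid}
A diagram in $\PA$ with $r$ copies of $S$ equals $S^{\otimes r} Y$
for some $Y \in \TL$.
Moreover $\hat{X} = X T_n$ for every $X \in \PA_n$.
\end{lem}

\begin{proof}
The element $\hat{S} \cup_j$ is $\omega^{-1} S$ for $j = 1$,
is $\omega S$ for $j = 11$,
and is zero otherwise.
By Lemma~\ref{lem:T}, the same is true of $S T_{10} \cup_j$.
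So the difference is killed by cups, and
$$\hat{S} - S T_{10} = (\hat{S} - S T_{10}) P_{12} = 0.$$
Here $T_{10} P_{12} = 0$ because every diagram in $\TL^{10}_{12}$ has a cap.

Thus a strand can be passed over $S$.
Given a diagram,
choose disjoint paths from the basepoints of the copies of $S$ to the top edge,
and pull each copy along its path, under the strands that it meets.
Smoothing the crossings gives $S^{\otimes r} Y$.
Finally, if $X = S^{\otimes r} Y$,
the extra strand of $\hat{X}$ can be passed over each $S$,
and then over $Y$ by Reidemeister two.
\end{proof}

\subsection{The subfactor planar algebra}

Let $\PA'$ be an unshaded subfactor planar algebra with principal graph
$$
\setlength{\arraycolsep}{2pt}
\begin{array}{ccccccccccccc}
    &   &     &   &     &   &     &   & b   &   &   &   &   \\
    &   &     &   &     &   &     &   & |   &   &   &   &   \\
v_0 & - & v_1 & - & v_2 & - & v_3 & - & v_4 & - & c & - & d
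\end{array}
$$
For existence see \cite{izumi}, \cite{jonesannular} and \cite{ko},
and for the removal of shadings see \cite{lmp}.
We use only the following standard properties
(see \cite{jonesplanar} and \cite{mps}).
The category of idempotents of $\PA'$ is semisimple.
Its simple objects are the vertices of the graph,
they have positive trace,
and $v_0$ is the empty diagram.
For each vertex $v$,
the object $v \otimes \id_1$ is the direct sum of the neighbours of $v$.
A closed loop has the value $[2]$, the norm of the graph.

\begin{lem}
\label{lem:graph}
The following hold in $\PA'$.
\begin{enumerate}
\item For $m \le 28$,
the space $\PA'_m P_m$ has dimension one if $m \in \{0,10,18,28\}$,
and is zero otherwise.
Also $P_{29} = 0$.
\item There are $A_i \in (\PA')^7_5$ and $B_i \in (\PA')^5_7$
with $\id_7 = \sum_i A_i B_i$.
\end{enumerate}
\end{lem}

\begin{proof}
The dimension of $\PA'_m P_m$ is the multiplicity of $v_0$ in $P_m$.
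By \eqref{eq:wenzl},
$P_m \cong v_m$ for $m \le 4$,
and $P_5, \dots, P_{15}$ are in turn
\begin{gather*}
b + c, \quad v_4 + d, \quad v_3 + c, \quad v_2 + v_4, \quad
v_1 + v_3 + b, \quad v_0 + v_2 + v_4, \\
v_1 + v_3 + c, \quad v_2 + v_4 + d, \quad v_3 + b + c, \quad
2v_4, \quad v_3 + b + c.
\end{gather*}
Since $P_{15} \cong P_{13}$, the recursion now runs backwards,
giving $P_{28-m} \cong P_m$ and $P_{29} = 0$.
This proves (1).
The simple summands of $\id_7$ are among $v_1$, $v_3$, $b$ and $c$.
All of these occur in $\id_5$, which proves (2).
\end{proof}

The next lemma goes back to Jones \cite{jonesplanar, jonesannular}.
We include a direct proof.

\begin{lem}
\label{lem:R}
After replacing $\PA'$ by its mirror image if necessary,
there is a non-zero $R \in \PA'_{10}$
that satisfies the relations imposed on $S$.
\end{lem}

\begin{proof}
Let $R$ span $\PA'_{10} P_{10}$.
Joining the first and last ends of $R$ around the top
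gives an element of $\PA'_8 P_8 = 0$.
So $\rho(R)$ is killed by cups,
and $\rho(R) = \mu R$ with $\mu^{10} = 1$.
Also $\hat{R} P_{12} \in \PA'_{12} P_{12} = 0$.

In $(\PA')^5_5$ we have $R = P_5 R P_5$ and $\tr R = 0$.
Write $P_5 = b + c$ as a sum of minimal idempotents.
The graph gives
$$[2] \tr b = \tr v_4, \qquad
  [2] \tr c = \tr v_4 + \tr d, \qquad
  [2] \tr d = \tr c,$$
whence $[3] \tr c = [2]^2 \tr b$.
We may therefore scale $R$ so that $R = [2]^2 b - [3] c$,
and the quadratic relation follows.
Turning that relation through a half turn gives
$R^2 = \mu^5 R + [2]^2[3] P_5$,
so $\mu^5 = 1$.

It remains to find $\mu$.
Each $\hat{R} \cup_j$ is a multiple of $R$,
so $\hat{R} = \hat{R}(\id_{12} - P_{12})$
has the form $\sum_{j=1}^{11} x_j R \, \cap_j$.
Put $x_0 = -\mu^{-1}$, $x_{12} = -\mu$ and $x_{13} = \mu^2 x_1$.
Composing with $\cup_j$ gives
$$x_{j-1} + [2] x_j + x_{j+1} = 0$$
for $1 \le j \le 11$.
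Joining the first and last ends around the top gives
$[2] = \mu x_1 + \mu^{-1} x_{11}$,
which is the same equation for $j = 12$.
This recurrence has characteristic roots $-q^{\pm 1}$,
and $(x_{12}, x_{13}) = \mu^2 (x_0, x_1)$ is non-zero.
Hence $\mu^2 = q^{\pm 12}$.
Together with $\mu^5 = 1$, this forces $\mu = \omega^{\pm 1}$.
Passing to the mirror image inverts $\mu$.
\end{proof}

We fix this choice of $\PA'$,
and let $\Phi \colon \PA \to \PA'$ be the morphism with $\Phi(S) = R$.
We do not need to know in advance that $R$ generates $\PA'$.

%=============================================================
\section{The isomorphism}
\label{sec:isomorphism}

This section is devoted to the main theorem of \cite{bigelow}.

\begin{thm}
\label{thm:iso}
The morphism $\Phi \colon \PA \to \PA'$ is an isomorphism.
\end{thm}

\begin{defn}
A {\em submodule} of $\PA$ is a graded subspace
closed under multiplication on the right by Temperley-Lieb diagrams.
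Let $\langle X \rangle$ be the submodule generated by $X$.
Let $F_r$ be the submodule spanned by diagrams with at most $r$ copies of $S$,
with $F_{-1} = 0$.
\end{defn}

Here is the principle stated in the introduction.

\begin{lem}
\label{lem:key}
Let $M$ be a submodule,
and let $X \in \PA_{2k}$ satisfy $X \cup_j \in M$ for all $j$.
If $30$ does not divide $k(k+1)$, then $X \in M$.
\end{lem}

\begin{proof}
Put $n = 2k$ and $\beta = T_n \cup_{n+1}$.
By Lemma~\ref{lem:braid},
$\rho$ acts on $\PA_n$ as multiplication by $\beta$,
so $X = X \beta^n$.
By Lemma~\ref{lem:T}, $\beta^n \equiv \theta \, \id_n$,
where $\theta = (-a^{n+2})^n = q^{2k(k+1)} \neq 1$.
Therefore
\begin{equation}
\label{eq:rewrite}
X = (1 - \theta)^{-1} X (\beta^n - \theta \, \id_n),
\end{equation}
and the right side is a linear combination of terms $X \cup_j Y$.
\end{proof}

Let $J(i_1, \dots, i_{r-1})$ be a row of $r$ copies of $S$,
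basepoints uppermost,
in which copy $s$ is joined to copy $s+1$ by $i_s$ strands
and all other strands run to the bottom.
For example, $J(0) = S \otimes S$.
Define
$$X_0 = \emptyset, \qquad X_1 = S, \qquad X_2 = J(1), \qquad X_3 = J(1,0),$$
where $\emptyset$ is the empty diagram.
Their degrees are $0$, $10$, $18$ and $28$.

\begin{lem}
\label{lem:span}
We have $\PA = F_3$.
For $0 \le r \le 3$,
we have $F_r = F_{r-1} + \langle X_r \rangle$
and $X_r \cup_j \in F_{r-1}$ for all $j$.
Consequently $\PA$ is spanned by the diagrams $X_r Y$,
where $Y$ is a Temperley-Lieb diagram with no cup.
\end{lem}

\begin{proof}
The quadratic relation, suitably rotated, gives $J(5) \in F_1$.
Apply Lemma~\ref{lem:key} to the rows of the following table in order,
concluding each time that $X \in M$.
$$
\begin{array}{l|c|c|l|l}
X & 2k & k(k+1) & X \cup_j \text{ is zero or} & M \\ \hline
J(4)     & 12 & 42  & J(5) & F_1 \\
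J(3)     & 14 & 56  & J(4) & F_1 \\
J(2)     & 16 & 72  & J(3) & F_1 \\
J(0)     & 20 & 110 & J(1) & \langle J(1) \rangle \\
J(1,1)   & 26 & 182 & J(2,1),\ J(1,2) & F_2 \\
J(1,0,1) & 36 & 342 & J(2,0,1),\ J(1,1,1),\ J(1,0,2) & F_3
\end{array}
$$
No entry of the third column is a multiple of $30$.
The fourth column records that a cup either meets one copy of $S$ twice,
giving zero,
or adds a strand between neighbouring copies.
In the last two rows, these diagrams lie in $M$
because they contain $J(2)$ or $J(1,1)$,
which earlier rows express using fewer copies of $S$.
For the same reason,
$X_2 \cup_j \in F_1$ and $X_3 \cup_j \in F_2$.

The fourth row and the last row now give
$$S^{\otimes 2} \in \langle J(1) \rangle, \qquad
  S^{\otimes 3} \in \langle J(1,0) \rangle, \qquad
  S^{\otimes 4} \in \langle J(1,0,1) \rangle \subseteq F_3.$$
In particular $S^{\otimes r} \in F_{r-1}$ for every $r \ge 4$.
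The result follows,
since $F_r = F_{r-1} + \langle S^{\otimes r} \rangle$
by Lemma~\ref{lem:braid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We show by induction on $n$ that $\Phi$ is bijective in degree $n$.
First we find an identity in $\PA$ of the form
\begin{equation}
\label{eq:cut}
\id_n = E + \sum_i C_i D_i,
\qquad C_i \in \PA^n_{n-2}, \quad D_i \in \PA^{n-2}_n,
\end{equation}
such that $\Phi$ maps $\PA_n E$ bijectively onto $\PA'_n \Phi(E)$.

If $n \le 14$, take $E = P_n$.
A diagram with no cup is either an identity or has a cap.
So by Lemma~\ref{lem:span},
$\PA_n P_n$ is spanned by $\emptyset$ if $n = 0$,
is spanned by $S$ if $n = 10$,
and is zero otherwise.
By Lemma~\ref{lem:graph}(1),
it maps bijectively onto $\PA'_n P_n$.

If $n > 14$, take $E = 0$.
The identity in Lemma~\ref{lem:graph}(2) has degree $14$,
and its factors have degree $12$,
so by induction it lifts to $\PA$.
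Adding $n - 7$ vertical strands gives \eqref{eq:cut}.

Now multiply by \eqref{eq:cut}.
Any $X' \in \PA'_n$ equals
$X' \Phi(E) + \sum_i (X' \Phi(C_i)) \Phi(D_i)$.
The elements $X' \Phi(C_i)$ have degree $n-2$,
so every term is in the image of $\Phi$.
If $X \in \PA_n$ has $\Phi(X) = 0$,
then $XE = 0$, and each $X C_i = 0$ by induction.
Hence $X = 0$.
\end{proof}

%=============================================================
\section{A basis}
\label{sec:basis}

It takes one more step to thin the spanning set of Lemma~\ref{lem:span}
to Bigelow's basis.

\begin{defn}
For a diagram $Y \in \TL^m_n$ and $0 \le i \le n$,
the {\em height} $h_i$ counts those of the first $i$ bottom endpoints
that are not joined to another of these $i$.
Call $Y$ {\em JW-reduced} if it has no cup and every $h_i$ is at most $28$.
Let $\mathcal{B}_n$ consist of the diagrams $X_r Y$ of degree $n$,
with $0 \le r \le 3$ and $Y$ JW-reduced.
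\end{defn}

\begin{thm}
\label{thm:basis}
The diagrams in $\mathcal{B}_n$ form a basis of $\PA_n$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:iso} and Lemma~\ref{lem:graph} give $P_{29} = 0$ in $\PA$.
To prove spanning,
it is enough by Lemma~\ref{lem:span} to show that
each $X_r Y$ of degree $n$ lies in the span of $\mathcal{B}_n$ and $F_{r-1}$.
We use lexicographic induction on the heights $(h_0, \dots, h_n)$ of $Y$.
If $Y$ has a cup then $X_r Y \in F_{r-1}$.
If $Y$ has no cup and is not JW-reduced, then some $h_i$ is $29$,
since consecutive heights differ by one.
Write $Y = Y_2 (Y_1 \otimes \id_{n-i})$,
where $Y_1 \in \TL^{29}_i$ consists of $29$ through strands
and the arcs of $Y$ among its first $i$ bottom endpoints.
Then in $\PA$,
$$Y = Y_2 \bigl( (\id_{29} - P_{29}) Y_1 \otimes \id_{n-i} \bigr).$$
Every diagram in $\id_{29} - P_{29}$ has a cap.
So every term on the right keeps the arcs among the first $i$ endpoints
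and gains another.
This lowers $h_i$ and raises no earlier height,
which completes the induction.

To finish, we count.
Taking heights identifies the JW-reduced diagrams in $\TL^m_n$
with the walks of $n$ steps from $0$ to $m$
on the path with vertices $0, 1, \dots, 28$.
By \eqref{eq:wenzl} and $P_{29} = 0$,
the number $w^m_n$ of these walks satisfies
$\id_n \cong \bigoplus_m w^m_n P_m$.
Lemma~\ref{lem:graph}(1) then gives
$$\dim \PA_n = \dim \PA'_n
  = w^0_n + w^{10}_n + w^{18}_n + w^{28}_n
  = |\mathcal{B}_n|. \qedhere$$
\end{proof}

The proof is also an algorithm.
Write a diagram as $S^{\otimes r} Y$ by Lemma~\ref{lem:braid}.
Use the quadratic relation and the six instances of \eqref{eq:rewrite}
as in Lemma~\ref{lem:span},
and then lower the heights as above.
Each resulting term is in $\mathcal{B}_n$ or has fewer copies of $S$,
and the process is repeated on the latter.

%=============================================================
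\section{The other $ADE$ planar algebras}
\label{sec:ade}

We have nothing to add for $A_N$ and $D_{2N}$,
for which see \cite{mps} and \cite[Section~6]{bigelow}.

For $E_6$, take $q = e^{i\pi/12}$ and a generator $S$ of degree $6$.
The relations are that a loop has the value $[2]$, and
$$\rho(S) = e^{4i\pi/3} S, \qquad S \cup_3 = 0, \qquad
  S^2 = S + [2]^2[3] P_3, \qquad \hat{S} P_8 = 0.$$
The principal graph now branches at $v_2$.
The recursion of Lemma~\ref{lem:graph} shows that $P_{11} = 0$,
and that for $m \le 10$ the vertex $v_0$ occurs in $P_m$
only when $m$ is $0$ or $6$, each time once.
Also $\id_5$ is a sum of elements that factor through $\id_3$.
The proof of Lemma~\ref{lem:R} gives $\mu^3 = 1$ and $\mu^2 = q^{\pm 8}$,
so $\mu = -q^{\pm 4}$.
Since $e^{4i\pi/3} = -q^4 = -a^8$,
Lemma~\ref{lem:braid} holds as before.

Lemma~\ref{lem:key} holds with $12$ in place of $30$.
The quadratic relation gives $J(3) \in F_1$.
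For $J(2)$, $J(1)$ and $J(0)$,
the values of $k(k+1)$ are $20$, $30$ and $42$,
so these diagrams lie in $F_1$ as well.
Hence $\PA = F_1$.
The proofs of the two theorems now apply,
with $10$ in place of both the threshold $14$ and the height bound $28$.
Thus these relations present the $E_6$ subfactor planar algebra,
up to mirror image,
and the diagrams $Y$ and $SY$ with $Y$ JW-reduced form a basis.

%=============================================================
\end{document}
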